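\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SA}{\mathsf{SA}_2(\Z)}
\newcommand{\KP}{\textsc{Knapsack}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tl}{\mathsf{t}}

\title{The undecidability of knapsack problems\\ in low-dimensional matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knapsack problem for a group asks whether a given equation $g_1^{x_1}\cdots g_d^{x_d}=h$, in which no variable is repeated, can be solved in the natural numbers. We prove that this problem is undecidable for $\SL_3(\Z)$, and already for $\Z^2\rtimes\SL_2(\Z)$, even if $g_1,\ldots,g_d$ are fixed. In fact, every recursively enumerable set is a projection of the solution set of one such equation. The same holds for arithmetic subgroups of almost $\Q$-simple groups of $\Q$-rank at least two, and for upper triangular $2\times2$ rational matrices. Hence knapsack for $\GL_n(\Z)$ is decidable exactly for $n\le2$, and knapsack for $\GL_n(\Q)$ exactly for $n=1$. We also obtain fixed products of cyclic subgroups of $\SL_4(\Z)$ and of $\GL_2(\Q)$ with undecidable membership problem.
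\end{abstract}

\section{Introduction}

Questions about products of matrices were among the first algebraic problems shown to be unsolvable. Markov \cite{Mar47} proved that membership in finitely generated semigroups of integer matrices is undecidable, and Mihailova's theorem on $F_2\times F_2$ \cite{Mih58} gives the same for subgroups of $\SL_4(\Z)$. On the other hand, $\GL_2(\Z)$ is virtually free and has decidable membership problems. Much later work has tried to locate the dimension in which undecidability begins; see \cite{DongSurvey}. We determine this dimension for the knapsack problem.

\paragraph{Knapsack problems.}
The problem $\KP(G)$ was introduced by Myasnikov, Nikolaev and Ushakov \cite{MNU15}. Given elements $g_1,\ldots,g_d,h$ of the group $G$, one has to decide whether $h\in g_1^*\cdots g_d^*$, where $g^*=\{g^x\mid x\in\N\}$. The following results are relevant here.
\begin{itemize}
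\item Knapsack is decidable for hyperbolic groups \cite{MNU15}, in particular for $\GL_2(\Z)$, and for commuting matrices over number fields \cite{BBCIL96}.
\item It belongs to $\mathsf{NP}$ for graph groups \cite{LZ18}, for the Baumslag--Solitar groups $\mathsf{BS}(1,q)$ \cite{GLZ23} and for $\Z\wr\Z$ \cite{GKLZ18}. Figelius, Ganardi, Lohrey and Zetzsche \cite{FGLZ20} extended the last result to iterated wreath products of free abelian groups and to free solvable groups. The wreath products with decidable knapsack problem are characterized in \cite{BGZ21}.
\item Knapsack is decidable for the Heisenberg group $H_3(\Z)\le\SL_3(\Z)$. It is undecidable for large direct powers of $H_3(\Z)$ \cite{KLZ16}, for other nilpotent groups of large rank \cite{MT17} and for a certain abelian-by-cyclic group \cite{Dong25}. Related matrix equations in high dimension were shown to be undecidable in \cite{BHHKP08}.
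\end{itemize}

\paragraph{Matrix groups.}
The undecidability proofs just listed start from Hilbert's tenth problem. Their number of coordinates grows with the Diophantine system, so they apply to $\SL_n(\Z)$ only for large $n$. The classical methods for small dimension do not carry over, since they simulate a computation by a word with an unbounded number of alternations between generators. Indeed, $F_2\times F_2$ and $\Z\wr\Z$ have undecidable submonoid membership problems \cite{Mih58,LSZ15}, while their knapsack problems are in $\mathsf{NP}$. The recent undecidability of mortality for $2\times2$ integer matrices \cite{QSDL26} also concerns unrestricted products.

We know of no earlier work that settles knapsack for $\SL_3(\Z)$, $\SL_4(\Z)$ or $\GL_2(\Q)$. For the first and the last group, even the more general rational subset membership problem is listed as open in \cite{DongSurvey}. Decidability results for $\GL_2(\Q)$ can be found in \cite{DPS}, and for the special affine group $\SA=\Z^2\rtimes\SL_2(\Z)\le\SL_3(\Z)$ in \cite{DongSA}.

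\paragraph{Main results.}
The upper bounds in \cite{FGLZ20} for iterated wreath products use that solution sets of knapsack equations are semilinear. We establish the opposite extreme. Call a group \emph{knapsack-universal} if every recursively enumerable (r.e.) set $S\subseteq\N^\ell$ is the projection, onto $\ell$ of the variables, of the solution set of a single knapsack equation.

\begin{theorem}\label{thm:main}
Every finite-index subgroup of $\SA$ is knapsack-universal. In particular, there are fixed matrices $g_1,\ldots,g_d\in\SL_3(\Z)$ such that membership in $g_1^*\cdots g_d^*$ is undecidable.
\end{theorem}

The translation part of an equation over $\SA$ provides only two scalar equations, and the proof uses them for different purposes. Conjugating translations by powers of a hyperbolic matrix $A$ gives a quotient of $\Z\wr\Z$. If $A$ has large trace, then the first coordinate alone separates all lamp configurations of small norm. This lets us test exponents for equality. Conjugation by a unipotent matrix adds a test for three-term arithmetic progressions. With these two tests we can evaluate arbitrary polynomials $f_i$ at a tuple $y$ of traces of powers of $A$. The second coordinate is still unused, and it carries one classical knapsack equation with the coefficients $f_i(y)$. We show that one such equation can express any Diophantine equation.

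\begin{theorem}\label{thm:arith}
Let $\mathbf G$ be a connected almost $\Q$-simple algebraic group of $\Q$-rank at least two. Then every arithmetic subgroup $\Gamma\le\mathbf G(\Q)$ is knapsack-universal, and $\KP(\Gamma)$ is undecidable.
\end{theorem}

This covers, for instance, all finite-index subgroups of $\SL_n(\Z)$ for $n\ge3$ and of $\Sp_{2n}(\Z)$ for $n\ge2$. Over the rationals, two dimensions suffice.

\begin{theorem}\label{thm:triangular}
The group of upper triangular matrices in $\GL_2(\Q)$ is knapsack-universal.
\end{theorem}

Theorem~\ref{thm:triangular} is much easier than Theorem~\ref{thm:main}. It is close to the result of \cite{GLZ23} that \emph{systems} of exponent equations with repeated variables are undecidable over $\mathsf{BS}(1,q)$. Together, the two theorems give the exact thresholds.

\begin{corollary}\label{cor:dim}
$\KP(\GL_n(\Z))$ and $\KP(\SL_n(\Z))$ are decidable if and only if $n\le2$. $\KP(\GL_n(\Q))$ is decidable if and only if $n=1$.
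\end{corollary}

Finally, we consider exponents in $\Z$. As pointed out in \cite{FGLZ20}, this variant reduces to knapsack, but there is no obvious converse reduction. Its undecidability is therefore a stronger statement.

\begin{theorem}\label{thm:Z}
Each of the groups $\SL_4(\Z)$ and $\GL_2(\Q)$ contains fixed elements $g_1,\ldots,g_d$ such that membership in $\langle g_1\rangle\cdots\langle g_d\rangle$ is undecidable.
\end{theorem}

We do not know whether Theorem~\ref{thm:Z} holds for $\SL_3(\Z)$, or whether $\KP(\SL_2(\Q))$ is decidable.

\section{Preliminaries}

We write $\N=\{0,1,\ldots\}$ and $\N_{\ge2}=\N\setminus\{0,1\}$. The \emph{norm} $\|p\|$ of an integer polynomial, or of a tuple of Laurent polynomials, is the sum of the absolute values of all its coefficients. A polynomial in $\Z[y_1,\ldots,y_s]$ is called \emph{injective} if it defines an injective function on $\N_{\ge2}^s$. The polynomial $(u+v)^2+u$ is injective and has value at least $\max\{u,v\}$. By iterating it we obtain, for every $s$, an injective polynomial $J$ with $J(y)\ge\max_i y_i$ on $\N_{\ge2}^s$.

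\paragraph{Diophantine sets.}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, for every r.e.\ set $S\subseteq\N^\ell$ there is an integer polynomial $P$ such that
\[
S=\{k\in\N^\ell\mid \exists u\in\N^{\ell'}\colon P(k,u)=0\}.
\]
We also use Lagrange's theorem that every natural number is a sum of four squares.

\paragraph{Rich sets.}
We call $R\subseteq\N_{\ge2}$ \emph{rich} if there are arbitrarily large numbers $T$ such that $T+2\in R$ and, for every $k\in\N$, some $y\in R$ satisfies
\[
y\equiv 2+k^2T \pmod{T^2}.
\]
Recovering an index from such a congruence is a classical device in work on Hilbert's tenth problem; see \cite{Mat93,Den78,Phe87}.

\begin{lemma}\label{lem:rich}
The set $\{2^n+1\mid n\in\N\}$ is rich. If $\theta>1$ and $\theta+\theta^{-1}\in\Z$, then $\{\theta^n+\theta^{-n}\mid n\in\Z\}$ is rich.
\end{lemma}

\begin{proof}
In the first case take $T=2^n-1$. Then $2^{nk^2}+1=(1+T)^{k^2}+1\equiv2+k^2T\pmod{T^2}$. In the second case fix $n\ge1$, and let $c_k=\theta^{nk}+\theta^{-nk}$ and $T=c_1-2$. These numbers are integers with $c_0=2$ and $c_{k+1}=(T+2)c_k-c_{k-1}$. Since $2+2k^2-(k-1)^2=(k+1)^2$, induction gives $c_k\equiv2+k^2T\pmod{T^2}$.
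\end{proof}\section{Groups}

\subsection{The special affine group}

We view $\SA$ as the group of maps $g\colon z\mapsto Az+b$ with $A\in\SL_2(\Z)$ and $b\in\Z^2$, under composition. It embeds into $\SL_3(\Z)$ by $g\mapsto\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$. We write $\sigma(g)=A$ and $\tau(g)=g(0)=b$. The map $\sigma$ is a homomorphism. The translation by $b$ is denoted by $\tl(b)$, and we have $g\,\tl(b)\,g^{-1}=\tl(\sigma(g)b)$.

A matrix in $\SL_2(\Z)$ is \emph{hyperbolic} if its trace has absolute value greater than two. It then has two eigenlines, which are irrational and Galois conjugate. A nontrivial unipotent matrix has a single eigenline, which is rational. The next fact is standard.

\begin{lemma}\label{lem:pingpong}
Let $A_1,\ldots,A_m\in\SL_2(\Z)$ be hyperbolic or nontrivial unipotent matrices, no two of which share an eigenline. Then $A_1^L,\ldots,A_m^L$ form a basis of a free group for all sufficiently large $L$.
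\end{lemma}

\begin{proof}
In the real projective line, choose pairwise disjoint open neighbourhoods $O_i$ of the fixed point sets of the $A_i$. For large $|n|$, the matrix $A_i^n$ maps the complement of $O_i$ into $O_i$. Now apply the ping-pong lemma.
\end{proof}

\subsection{Knapsack-universal groups}

A \emph{knapsack expression} over $G$ has the form $E=v_0u_1^{x_1}v_1\cdots u_d^{x_d}v_d$, with \emph{bases} $u_i\in G$, constants $v_i\in G$ and pairwise distinct variables $x_i$ ranging over $\N$. A \emph{solution} is a valuation of the variables with $E=1$. For every valuation we have
\begin{equation}\label{eq:normal}
E=g_1^{x_1}\cdots g_d^{x_d}\,v,\qquad\text{where } g_i=(v_0\cdots v_{i-1})u_i(v_0\cdots v_{i-1})^{-1},\quad v=v_0\cdots v_d .
\end{equation}
Thus constants between the powers do not add generality. We also allow \emph{integer variables}, since a power $u^z$ with $z\in\Z$ can be replaced by $u^x(u^{-1})^{x'}$ with $x,x'\in\N$.

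Suppose that $\ell$ variables of $E$ are distinguished. The set \emph{defined} by $E$ consists of the tuples in $\N^\ell$ that extend to a solution. So $G$ is knapsack-universal if and only if every r.e.\ set is defined by an expression over $G$.

\begin{lemma}\label{lem:fixed}
If an expression $E$ over $G$ defines a nonrecursive subset of $\N$, then there are $g,h,g_1,\ldots,g_d\in G$ such that $\{k\in\N\mid g^kh\in g_1^*\cdots g_d^*\}$ is not recursive. If all undistinguished variables of $E$ are integer variables, then the same holds with $\langle g_1\rangle\cdots\langle g_d\rangle$ in place of $g_1^*\cdots g_d^*$.
\end{lemma}

\begin{proof}
Write $E=E'u^kE''$, where $k$ is the distinguished variable. Then $E=1$ is equivalent to $E''E'=u^{-k}$. Apply \eqref{eq:normal} to $E''E'$, and take $g=u^{-1}$ and $h=v^{-1}$.
\end{proof}

\begin{lemma}\label{lem:transfer}
A group $G$ is knapsack-universal if it has a knapsack-universal subgroup, or a cyclic normal subgroup $\langle c\rangle$ such that $G/\langle c\rangle$ is knapsack-universal.
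\end{lemma}

\begin{proof}
The first case is clear. In the second case, lift the bases and constants of an expression to $G$ and append $c^z$ for a new integer variable $z$.
\end{proof}

\section{Parametric knapsack equations over $\Z$}

In this section we describe an r.e.\ set by one linear equation whose coefficients are polynomials in parameters from a rich set. The polynomials must not depend on the rich set, because we will later choose the rich set in terms of the polynomials. We begin with a system of equations.

\begin{lemma}\label{lem:system}
For every r.e.\ set $S\subseteq\N^\ell$ there is a finite system of linear equations, whose coefficients and constant terms are integer polynomials in finitely many parameters, such that the following holds for every rich set $R$. A tuple $k$ belongs to $S$ if and only if, for some parameter values in $R$, the system has a solution in $\N$ whose first $\ell$ entries are $k$.
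\end{lemma}

\begin{proof}
Take a polynomial $P(k,u)$ that defines $S$, and replace its $j$-th variable by $\kappa_{4j-3}+\cdots+\kappa_{4j}$ for every $j$. This gives a polynomial $p(\kappa_1,\ldots,\kappa_m)$ of degree at most $D$, say. We use parameters $b,t,y_1,\ldots,y_m$ and abbreviate $T=t-2$. Note that
\[
\tilde p=T^D\,p\Big(\frac{y_1-2}{T},\ldots,\frac{y_m-2}{T}\Big)
\]
is an integer polynomial in the parameters. Consider the following conditions on the unknowns $k_j$ and $\kappa_i$:
\begin{enumerate}
\item[(1)] $k_j=\kappa_{4j-3}+\cdots+\kappa_{4j}$ for $1\le j\le\ell$;
\item[(2)] $\kappa_i\le b$ for all $i$, and $\|p\|\,b^D<T$;
\item[(3)] $y_i\equiv2+\kappa_iT\pmod{T^2}$ for all $i$;
\item[(4)] $\tilde p\equiv0\pmod{T^{D+1}}$.
\end{enumerate}
With one more unknown for each inequality and two for each congruence, they form a system of the required kind.

Suppose that (2) and (3) hold. Then $T>0$, and $(y_i-2)/T$ is an integer congruent to $\kappa_i$ modulo $T$. Hence (4) is equivalent to $p(\kappa)\equiv0\pmod T$. Since $|p(\kappa)|\le\|p\|b^D<T$, this means $p(\kappa)=0$. So (1)--(4) imply $k\in S$.

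Conversely, let $k\in S$. By Lagrange's theorem there are squares $\kappa_i$ that satisfy (1) and $p(\kappa)=0$. Choose $b\in R$ with $b\ge\max_i\kappa_i$. As $R$ is rich, there are $t,y_1,\ldots,y_m\in R$ that satisfy (2) and (3). Then (4) holds as well.
\end{proof}

We now merge the equations by treating them as digits, with a leading digit that bounds the unknowns. This aggregation method is familiar from the $\mathsf{NP}$-hardness of unbounded knapsack \cite{Lue75}. In addition, we arrange that every coefficient determines all the parameters.

\begin{proposition}\label{prop:param}
For every r.e.\ set $S\subseteq\N^\ell$ there are $r\ge\ell+2$ and $f_1,\ldots,f_r\in\Z[y_1,\ldots,y_s]$ with the following properties.
\begin{enumerate}
\item[(i)] For every rich set $R$, a tuple $k\in\N^\ell$ belongs to $S$ if and only if there are $y\in R^s$ and positive integers $x_1,\ldots,x_r$ with
\[
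x_i=k_i+1\ \ (1\le i\le\ell),\qquad x_r=1,\qquad \sum_{i=1}^r x_if_i(y)=0 .
\]
\item[(ii)] If $\gamma_1,\ldots,\gamma_r\in\{0,\ldots,8\}$ are not all zero, then $\sum_i\gamma_if_i$ is injective. In particular, every $f_i$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the system from Lemma~\ref{lem:system} and shift all unknowns by one, so that they become positive unknowns $x_1,\ldots,x_{r-2}$. Call the parameters $y_1,\ldots,y_{s-1}$. Add an unknown $x_{r-1}$ and a parameter $y_s$ that do not occur in the system, and put $x_r=1$. The system then reads
\[
F_j:=\sum_{i=1}^r c_{ji}(y)\,x_i=0\qquad(0\le j<q)
\]
with $c_{ji}\in\Z[y_1,\ldots,y_s]$. Let $M=40r\,J(y)$. Choose $c\ge3$ such that $|c_{ji}(y)|\le M^{c-2}$ for all $i,j$ and all $y\in\N_{\ge2}^s$. Put $K=M^c$ and $\rho_i=\sum_{j<q}K^jc_{ji}$, so that $|\rho_i|<K^q$. Define
\[
f_i=K^{q+1}+\rho_i\quad(i<r),\qquad f_r=-MK^{q+1}+\rho_r .
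\]
With $X=x_1+\cdots+x_{r-1}$ we obtain
\begin{equation}\label{eq:aggregate}
\sum_{i=1}^r x_if_i=K^{q+1}(X-M)+\sum_{j<q}K^jF_j .
\end{equation}

We prove (i). Given a solution of the system, choose $y_s\in R$ so large that $M>x_1+\cdots+x_{r-2}$, and then choose $x_{r-1}\ge1$ with $X=M$. Then \eqref{eq:aggregate} vanishes.

Conversely, suppose that \eqref{eq:aggregate} vanishes. Its last sum equals $\sum_ix_i\rho_i$ and so has absolute value at most $K^q(X+1)$. If $X\ne M$, then
\[
K\,|X-M|\le X+1\le(M+2)\,|X-M|,
\]
which contradicts $K\ge M^3$. Thus $X=M$, and $|F_j|\le M^{c-2}(M+1)<K$ for all $j$. Reducing $\sum_jK^jF_j=0$ modulo $K$ gives $F_0=0$. Dividing by $K$ and repeating gives $F_j=0$ for all $j$.

For (ii), let $f=\sum_i\gamma_if_i$ and $\gamma=\sum_{i<r}\gamma_i\le8r$. Then $f=(\gamma-\gamma_rM)K^{q+1}+\rho$ with $|\rho|\le8rK^q$. Put $(C,e)=(\gamma,\,c(q+1))$ if $\gamma_r=0$, and $(C,e)=(-\gamma_r,\,c(q+1)+1)$ otherwise. In both cases
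\[
f=C\,M^e(1+\varepsilon)\quad\text{with}\quad|\varepsilon|\le16r/M<1 .
\]
Hence $(f/C)^{1/e}$ differs from $M$ by at most $16r$. Since $M$ is a multiple of $40r$, the value of $f$ determines $M$, and therefore $y$.
\end{proof}

\section{Knapsack in the special affine group}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:arith}. We first evaluate polynomials in the base group of a wreath product, and then transfer the computation to $\Z^2$.

\subsection{Patterns in wreath products}

The base group of $\Z^I\wr\Z$ is the module $\Z[Y^{\pm1}]^I$. We call its coordinates $0,\ldots,I-1$ \emph{tracks} and denote its standard basis by $e_0,\ldots,e_{I-1}$. Let $d_j=e_{j+1}-e_{j-1}$. We use two kinds of subsets of this module.
\begin{itemize}
\item The \emph{monomial atom} with vector $p\in\Z^I$ is $\{Y^np\mid n\in\Z\}$.
\item The \emph{midpoint atom} at $j$, where $1\le j\le I-3$, is
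\[
\{\,Y^{n+m}(e_j+d_j)+Y^{n-m}d_j+Y^ne_{j+2}\mid n,m\in\Z\,\}.
\]
It \emph{occupies} the tracks $j-1,\ldots,j+2$.
\end{itemize}
A \emph{pattern} is a sumset $p_0+\mathcal A_1+\cdots+\mathcal A_q$, where $p_0\in\Z^I$ and the $\mathcal A_t$ are atoms. The elements of a fixed pattern have bounded norm. For $n\in\Z^s$ we write
\[
\mathbf y(n)=(Y^{n_1}+Y^{-n_1},\ldots,Y^{n_s}+Y^{-n_s}).
\]

\begin{lemma}\label{lem:pattern}
Let $f,f'\in\Z[y_1,\ldots,y_s]$, let $i,i'$ be tracks, and let $Q$ be an interval of tracks that avoids $i,i'$ and is sufficiently long in terms of $f,f'$. Then there is a pattern $\mathcal P$, supported on $\{i,i'\}\cup Q$, such that
\[
\{p\in\mathcal P\mid p\text{ vanishes on }Q\}=\{\,f(\mathbf y(n))\,e_i+f'(\mathbf y(n))\,e_{i'}\mid n\in\Z^s\,\}.
\]
Its midpoint atoms occupy pairwise disjoint subsets of $Q$.
\end{lemma}

\begin{proof}
Expanding gives
\begin{equation}\label{eq:expand}
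f(\mathbf y(n))\,e_i+f'(\mathbf y(n))\,e_{i'}=\sum_{t=0}^N Y^{\lambda_t(n)}p_t
\end{equation}
with integer linear forms $\lambda_t$ and vectors $p_t\in\Z e_i+\Z e_{i'}$. We may enlarge the list of forms by allowing $p_t=0$.

We claim that for a suitable list there is a finite system of equations $z_\alpha+z_\beta=2z_\gamma$ in the unknowns $z_0,\ldots,z_N$ whose integer solutions with $z_0=0$ are exactly the tuples $(\lambda_t(n))_t$ for $n\in\Z^s$. Start with the forms $0,n_1,\ldots,n_s$ and no equations. If $\lambda,\lambda'$ are in the list, then one new unknown and one equation add the form $2\lambda-\lambda'$. In the same way we can add $(\lambda+\lambda')/2$, provided that it has integer coefficients. So we can add $-\lambda$, $2\lambda$ and $\lambda+\lambda'=(2\lambda+2\lambda')/2$, and hence any integer linear form. This proves the claim.

For each equation $z_\alpha+z_\beta=2z_\gamma$, reserve four new tracks $j-1,\ldots,j+2$ in $Q$ and take the midpoint atom at $j$. Subtract $e_j+d_j$ from $p_\alpha$, subtract $d_j$ from $p_\beta$, and subtract $e_{j+2}$ from $p_\gamma$. Let $\mathcal P$ be the sum of the modified vector $p_0$, the monomial atoms with the modified vectors $p_1,\ldots,p_N$, and all these midpoint atoms.

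Consider an element of $\mathcal P$ in which the $t$-th monomial atom contributes $Y^{z_t}p_t$, and put $z_0=0$. On the four tracks of the above equation, this element equals
\[
(Y^{u+v}-Y^{z_\alpha})(e_j+d_j)+(Y^{u-v}-Y^{z_\beta})\,d_j+(Y^u-Y^{z_\gamma})\,e_{j+2},
\]
where $u,v\in\Z$ are the parameters of the midpoint atom. This vanishes if and only if $(z_\alpha,z_\beta,z_\gamma)=(u+v,u-v,u)$, and such $u,v$ exist if and only if $z_\alpha+z_\beta=2z_\gamma$. The modifications do not affect the tracks $i,i'$. The lemma now follows from the claim and \eqref{eq:expand}.
\end{proof}

\subsection{From patterns to affine maps}

The next proposition is the main construction. The blocks $Z_0,\ldots,Z_r$ have no variables in common, so each of them guesses its own parameter tuple. Injectivity will force neighbouring blocks to make the same guess.

\begin{proposition}\label{prop:affine}
Let $f_1,\ldots,f_r\in\Z[y_1,\ldots,y_s]$ be injective, and let $N\ge1$. Then there exist
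\begin{itemize}
\item a rich set $R$,
\item a matrix $U\in\SL_2(\Z)$, positive integers $\mu_1,\ldots,\mu_r$ and vectors $w,b_1,\ldots,b_r\in\Z^2$ such that $Uw=w$, $U^{\mu_i}b_i=b_i+w$, and $b_i,w$ are linearly independent for each $i$,
\item knapsack expressions $Z_0,\ldots,Z_r$ over $\SA$ with disjoint sets of integer variables,
\end{itemize}
such that $U$ and all bases of the $Z_i$ are $N$-th powers in $\SA$, and (a)--(c) below hold. For $x_1,\ldots,x_r\in\Z$ put
\[
\Pi=Z_0\,U^{\mu_1x_1}Z_1\,U^{\mu_2x_2}Z_2\cdots U^{\mu_rx_r}Z_r .
\]
Call a valuation of the variables in $Z_0,\ldots,Z_r$ \emph{standard for} $y\in R^s$ if it gives
\[
Z_i=\tl\big(f_i(y)b_i-f_{i+1}(y)b_{i+1}\big)\qquad(0\le i\le r),
\]
where $f_0,f_{r+1},b_0,b_{r+1}$ are zero.
\begin{enumerate}
\item[(a)] For every $y\in R^s$ there is a standard valuation.
\item[(b)] A valuation that is standard for $y$ gives $\sigma(\Pi)\in\langle U\rangle$ and $\tau(\Pi)=\big(\sum_ix_if_i(y)\big)w$.
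\item[(c)] Let $x_1,\ldots,x_r$ be all positive or all odd. Then every valuation with $\sigma(\Pi)\in\langle U\rangle$ and $\tau(\Pi)\in\Z w$ is standard for some $y\in R^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose, in this order, the patterns, a quadratic unit and a large exponent $L$.

\paragraph{The patterns.}
Choose pairwise disjoint, sufficiently long intervals $Q_0,\ldots,Q_r$ of tracks larger than $r+1$. Let $I$ be larger than all these tracks. For $0\le i\le r$, Lemma~\ref{lem:pattern} gives a pattern $\mathcal P_i$, supported on $\{i,i+1\}\cup Q_i$, whose elements vanishing on $Q_i$ are exactly
\begin{equation}\label{eq:Pi}
2^if_i(\mathbf y(n))\,e_i-2^{i+1}f_{i+1}(\mathbf y(n))\,e_{i+1}\qquad(n\in\Z^s).
\end{equation}
Fix an odd integer $a\ge3$ that exceeds the norm of every element of $\mathcal P_0+\cdots+\mathcal P_r$.

\paragraph{The lattice.}
Let $\eta>1$ satisfy $\eta+\eta^{-1}=a$. Then $\eta$ is a quadratic irrational with Galois conjugate $\eta^{-1}$. We identify $\Z^2$ with the ring $\Z[\eta]=\Z\oplus\Z\eta$ and write $\Tr$ for the trace to $\Z$. The numbers $a_n=\Tr(\eta^n)$ satisfy $a_0=2$, $a_1=a$ and $a_{n+1}=a\,a_n-a_{n-1}$. So they increase for $n\ge0$, we have $a_{n+1}\ge(a-1)a_n$ for $n\ge1$, and $a_n$ is odd whenever $3\nmid n$. Put
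\[
\xi=\eta^3,\qquad\delta=\xi-\xi^{-1},\qquad\pi(z)=\Tr(\eta z),
\]
and define three linear maps on $\Z[\eta]$ by
\[
A(z)=\xi z,\qquad B(z)=z+\Tr(z)\,\delta,\qquad U_0(z)=z+\pi(z)\,\eta^{-1}\delta .
\]
The map $A$ is a hyperbolic element of $\SL_2(\Z)$. Since $\Tr(\delta)=0$, the maps $B$ and $U_0$ are nontrivial unipotent elements, and $\pi\circ U_0=\pi$. Let $C_j=A^jB$ for $0\le j<I$.

\medskip\noindent
\emph{Claim 1:} No two of the matrices $U_0$, $A$ and $C_jAC_j^{-1}$ $(0\le j<I)$ share an eigenline.

\medskip\noindent
\emph{Proof of Claim 1:} The eigenline of $U_0$ is rational. Every other matrix in the list has a pair of Galois conjugate irrational eigenlines, so it suffices to show that these pairs are distinct. Let $\mathcal E$ be the pair of $A$. The other pairs are $A^jB\mathcal E$. We have $B\mathcal E\ne\mathcal E$, because $B^2$ has no irrational eigenline. Hence $A^jB\mathcal E\ne\mathcal E$. If $A^jB\mathcal E=A^{j'}B\mathcal E$ with $j\ne j'$, then both lines of $B\mathcal E$ are eigenlines of $A^{2(j-j')}$. This would again give $B\mathcal E=\mathcal E$, and the claim follows.

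\medskip
By Lemma~\ref{lem:pingpong} there is a multiple $L\ge I$ of $N$ such that
\[
U=U_0^L,\qquad H=A^L,\qquad W_j=C_jHC_j^{-1}\quad(0\le j<I)
\]
form a basis of a free group. The map $H$ is multiplication by $\theta=\xi^L$. Let $R=\{\theta^n+\theta^{-n}\mid n\in\Z\}$, which is rich by Lemma~\ref{lem:rich}. For $1\le i\le r$ put
\[
b_i=2^i\xi^i,\qquad\mu=\prod_{j=1}^r\pi(b_j),\qquad\mu_i=\mu/\pi(b_i),\qquad w=\mu L\,\eta^{-1}\delta .
\]
Then $\pi(w)=0$, $Uw=w$ and $U^{\mu_i}b_i=b_i+w$. As $\pi(b_i)=2^ia_{3i+1}>0$ and $w\neq0$, the vectors $b_i,w$ are independent. Since $a_{3i+1}$ is odd, the numbers $\mu_i$ have pairwise distinct $2$-adic valuations.

We interleave the tracks as in the embedding of $G^d\wr\Z$ into $G\wr\Z$ used in \cite{FGLZ20}, and then evaluate at $\xi$. This gives the additive map
\[
\ev\colon\Z[Y^{\pm1}]^I\to\Z[\eta],\qquad\ev(Y^ne_j)=\theta^n\xi^j=\xi^{Ln+j}.
\]

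\medskip\noindent
\emph{Claim 2:} If $\|p\|<a$ and $\pi(\ev(p))=0$, then $p=0$.

\medskip\noindent
\emph{Proof of Claim 2:} We have $\pi(\ev(Y^ne_j))=a_{|3(Ln+j)+1|}$. Distinct pairs $(n,j)$ give distinct numbers $Ln+j$, and $m\mapsto|3m+1|$ is injective on $\Z$. So $\pi(\ev(p))=\sum_{k\ge1}c_ka_k$, where the nonzero $c_k$ are exactly the nonzero coefficients of $p$. Suppose that $p\ne0$, and let $k$ be maximal with $c_k\ne0$. The sum of the remaining terms, if there are any, has absolute value at most $(a-2)a_{k-1}<a_k$. Hence $\pi(\ev(p))\ne0$, which proves the claim.

\paragraph{The expressions.}
Write $\mathcal P_i=p_0+\mathcal A_1+\cdots+\mathcal A_q$. Using new integer variables throughout, let
\[
Z_i=\tl(\ev(p_0))\;H^{n_1}\alpha_1\,H^{n_2}\alpha_2\cdots H^{n_q}\alpha_q\,H^{n_{q+1}},
\]
where
\[
\alpha_t=\begin{cases}
\tl(\ev(p))&\text{if $\mathcal A_t$ is the monomial atom with vector $p$,}\\[2pt]
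\tl(\xi^{j+2})\,C_j\,H^{m_t}\,\tl(1)\,H^{m'_t}\,C_j^{-1}&\text{if $\mathcal A_t$ is the midpoint atom at $j$.}
\end{cases}
\]
The only base is $H$, and both $H$ and $U$ are $N$-th powers.

Call a valuation of $Z_i$ \emph{balanced} if $m_t+m'_t=0$ for all midpoint atoms and $n_1+\cdots+n_{q+1}=0$. Under such a valuation, the factor $\alpha_t$ of a midpoint atom is the translation by
\[
\xi^{j+2}+\xi^jB(\theta^{m_t})=\xi^{j+2}+\theta^{m_t}\xi^j+(\theta^{m_t}+\theta^{-m_t})(\xi^{j+1}-\xi^{j-1}).
\]
This is the image under $\ev$ of the element of $\mathcal A_t$ with the parameters $n=0$ and $m=m_t$. The whole expression $Z_i$ is then the translation by
\[
\ev(p_0)+\sum_{t=1}^q\theta^{n_1+\cdots+n_t}\,\tau(\alpha_t).
\]
The $q$ partial sums in the exponents can be chosen independently. Therefore
\begin{equation}\label{eq:balanced}
\text{the values of $Z_i$ under balanced valuations are exactly the $\tl(\ev(p))$ with $p\in\mathcal P_i$.}
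\end{equation}

\paragraph{Properties (a) and (b).}
Let $y=(\theta^{n_j}+\theta^{-n_j})_{1\le j\le s}$. The map $\ev$ sends \eqref{eq:Pi} to $f_i(y)b_i-f_{i+1}(y)b_{i+1}$, so (a) follows from \eqref{eq:balanced}.

Under a standard valuation all $Z_i$ are translations, and hence $\sigma(\Pi)\in\langle U\rangle$. Downward induction on $i$ shows that the suffix of $\Pi$ beginning with $Z_i$ maps $0$ to
\begin{equation}\label{eq:suffix}
f_i(y)\,b_i+\Big(\sum_{j>i}x_jf_j(y)\Big)w .
\end{equation}
Indeed, $U^{\mu_ix_i}$ adds $x_if_i(y)w$ to this vector, and $Z_{i-1}$ then replaces $f_i(y)b_i$ by $f_{i-1}(y)b_{i-1}$. The case $i=0$ gives (b).

\paragraph{Property (c).}
Take a valuation with $\sigma(\Pi)\in\langle U\rangle$ and $\tau(\Pi)\in\Z w$. We first show that it is balanced. For a midpoint atom at $j$ we have $\sigma(\alpha_t)=W_j^{m_t+m'_t}$. Thus $\sigma(\Pi)$ is a word in the free generators $U,H,W_j$. Each $j$ is used by at most one midpoint atom in all of $\mathcal P_0,\ldots,\mathcal P_r$. The exponent sum of $W_j$ in $\sigma(\Pi)$ is zero, so $m_t+m'_t=0$ for every midpoint atom.

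It follows that $\sigma(Z_i)=H^{\epsilon_i}$, where $\epsilon_i$ is the sum of the variables $n_t$ of $Z_i$. With $h_i=\mu_1x_1+\cdots+\mu_ix_i$ we get
\[
\sigma(\Pi)=\Big(\prod_{i=0}^rU^{h_i}H^{\epsilon_i}U^{-h_i}\Big)U^{h_r}.
\]
The product in brackets lies in $\langle U\rangle$ and has exponent sum zero in $U$, so it is trivial. The numbers $h_0,\ldots,h_r$ are pairwise distinct. This is clear if all $x_i$ are positive. If all $x_i$ are odd, then the terms $\mu_ix_i$ have distinct $2$-adic valuations, so no nonempty sum of them vanishes. The conjugates $U^hHU^{-h}$ $(h\in\Z)$ form a basis of a free group, and hence $\epsilon_i=0$ for all $i$. Thus the valuation is balanced on every $Z_i$.

By \eqref{eq:balanced} we have $Z_i=\tl(\ev(p^{(i)}))$ for some $p^{(i)}\in\mathcal P_i$. Since $\pi\circ U=\pi$ and $\pi(w)=0$,
\[
0=\pi(\tau(\Pi))=\pi\Big(\sum_{i=0}^rU^{h_i}\ev(p^{(i)})\Big)=\pi\Big(\ev\Big(\sum_{i=0}^rp^{(i)}\Big)\Big).
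\]
Claim~2 and the choice of $a$ give $\sum_ip^{(i)}=0$. Only $p^{(i)}$ uses the tracks in $Q_i$, so it vanishes there. Hence $p^{(i)}$ has the form \eqref{eq:Pi} for some $n^{(i)}\in\Z^s$. Let $y^{(i)}\in R^s$ be the value of $\mathbf y(n^{(i)})$ at $Y=\theta$. For $1\le i\le r$, track $i$ of the equation $\sum_jp^{(j)}=0$ yields $f_i(y^{(i)})=f_i(y^{(i-1)})$. As $f_i$ is injective, we obtain $y^{(0)}=\cdots=y^{(r)}$. So the valuation is standard.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:arith}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transfer} it suffices to consider a normal subgroup $\Gamma$ of $\SA$ of finite index $N$. Let $S\subseteq\N^\ell$ be r.e. The empty set is defined by an expression with trivial bases and a nontrivial constant, so assume $S\ne\emptyset$. Take $f_1,\ldots,f_r$ from Proposition~\ref{prop:param} and apply Proposition~\ref{prop:affine}. With $U_i=U^{\mu_i}$, consider the knapsack expression
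\[
E=Z_0\,\Big(\prod_{i=1}^{r-1}U_i^{k_i}\,U_i\,Z_i\Big)\,U_r\,Z_r\,U^{z},
\]
where $k_1,\ldots,k_{r-1}$ range over $\N$ and $z$ ranges over $\Z$. We distinguish the variables $k_1,\ldots,k_\ell$.

We have $E=\Pi\,U^z$, with $x_i=k_i+1$ for $i<r$ and $x_r=1$. So some value of $z$ gives $E=1$ if and only if $\sigma(\Pi)\in\langle U\rangle$ and $\tau(\Pi)=0$. By (a)--(c), a valuation of $Z_0,\ldots,Z_r$ with this property exists if and only if $\sum_ix_if_i(y)=0$ for some $y\in R^s$. Since $R$ is rich, Proposition~\ref{prop:param}(i) shows that $E$ defines $S$.

All bases of $E$ are $N$-th powers and therefore lie in $\Gamma$. As $\Gamma$ is normal, so do the elements $g_i$ in \eqref{eq:normal}. As $E$ has a solution, the constant $v$ lies in $\Gamma$ too. Hence $S$ is defined by an expression over $\Gamma$. The statement about $\SL_3(\Z)$ follows from Lemma~\ref{lem:fixed}.
\end{proof}

For Theorem~\ref{thm:arith} we need a standard result on algebraic groups.

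\begin{theorem}[{\cite[Proposition~I.1.6.2]{Mar91}}]\label{thm:BT}
If $\mathbf G$ is a connected almost $\Q$-simple group of $\Q$-rank at least two, then there is a $\Q$-homomorphism $\varphi\colon\mathbf H\to\mathbf G$ with finite kernel, where $\mathbf H$ is $\SL_3$ or $\Sp_4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Take $\varphi$ from Theorem~\ref{thm:BT}. Since it is defined over $\Q$, it maps a finite-index subgroup of $\mathbf H(\Z)$ into $\Gamma$. We can take this subgroup to be torsion-free, and then $\varphi$ is injective on it. By Lemmas~\ref{lem:fixed} and~\ref{lem:transfer}, it remains to show that every finite-index subgroup $\Gamma'$ of $\mathbf H(\Z)$ is knapsack-universal.

If $\mathbf H=\SL_3$, apply Theorem~\ref{thm:main} to $\Gamma'\cap\SA$. Now let $\mathbf H=\Sp_4$. Let $\omega$ be the symplectic form and $u_1,v_1,u_2,v_2$ a symplectic basis of $\Z^4$. The stabilizer $P$ of $u_1$ in $\Sp_4(\Z)$ acts on the affine plane $\{z\in\Z^4\mid\omega(u_1,z)=1\}/\Z u_1$. This gives a homomorphism $P\to\SA$. It is onto: the linear maps come from $\SL_2(\Z)$ acting on $\Z u_2+\Z v_2$, and the translation by $b\in\Z u_2+\Z v_2$ comes from the symplectic map
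\[
z\mapsto z+\omega(u_1,z)\,b+\omega(b,z)\,u_1 .
\]
The kernel is the cyclic group of transvections $z\mapsto z+c\,\omega(u_1,z)u_1$ with $c\in\Z$. So $\Gamma'\cap P$ maps onto a finite-index subgroup of $\SA$ with cyclic kernel. Theorem~\ref{thm:main} and Lemma~\ref{lem:transfer} finish the proof.
\end{proof}

\section{Rational matrices and products of cyclic subgroups}

It remains to prove Theorems~\ref{thm:triangular} and~\ref{thm:Z}. In this section, all expressions use integer variables only.

\subsection{Proofs of Theorem~\ref{thm:triangular} and Corollary~\ref{cor:dim}}

An \emph{exponential sum} is a function on $\Z^m$ of the form $F(z)=\sum_j\lambda_j(z)\,2^{\nu_j(z)}$. Here the sum is finite, the $\lambda_j$ are affine and the $\nu_j$ are linear, all with integer coefficients.

\begin{lemma}\label{lem:expsum}
Every r.e.\ set $S\subseteq\N^\ell$ is a projection of the zero set of an exponential sum.
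\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:system} with the rich set $\{2^n+1\mid n\in\N\}$, and substitute a term $2^n+1$ with a new unknown $n$ for each parameter. Every equation becomes an exponential sum. An integer unknown $z$ is nonnegative if and only if $2^z-z'=0$ for some $z'\in\Z$. So $S$ is a projection of the common zero set of exponential sums $F_0,\ldots,F_q$.

Write $|z|=\sum_t|z_t|$. There is an integer $c\ge1$ such that every nonzero value $F_i(z)$ satisfies $2^{-c|z|}\le|F_i(z)|\le c\,2^{c|z|}$. Put
\[
K=(qc+1)\prod_t(2^{z_t}+2^{-z_t})^{2c}\ \ge\ (qc+1)\,2^{2c|z|}.
\]
Then $F=\sum_iK^iF_i$ is an exponential sum. If $i$ is maximal with $F_i(z)\ne0$, then
\[
|K^iF_i(z)|>qc\,K^{i-1}2^{c|z|}\ge\Big|\sum_{j<i}K^jF_j(z)\Big| .
\]
Hence $F(z)=0$ if and only if $F_i(z)=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangular}]
Let $S$ be r.e., and take $F=\sum_j\lambda_j2^{\nu_j}$ from Lemma~\ref{lem:expsum}. Put $D=\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and consider the expression
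\[
1^{z_1}\cdots1^{z_m}\prod_jD^{u_j}T^{v_j}D^{u'_j}.
\]
Under the linear constraints $u_j=\nu_j(z)$, $u'_j=-u_j$ and $v_j=\lambda_j(z)$, its value is $\left(\begin{smallmatrix}1&F(z)\\0&1\end{smallmatrix}\right)$.

As in \cite{KLZ16}, we impose the constraints in a central free abelian subgroup. For each constraint choose a new odd prime $p$, and write the constraint as $c_0+\sum_xc_xx=0$, where $x$ runs over the variables. Multiply the base of each $x$ by the scalar $p^{c_x}$, and append the scalar constant $p^{c_0}$. The lower right entry of the resulting expression equals $1$ if and only if all constraints hold. In that case the scalars cancel. So the expression defines $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The undecidable cases follow from Theorems~\ref{thm:main} and~\ref{thm:triangular} and Lemma~\ref{lem:fixed}. Knapsack is decidable for the hyperbolic group $\GL_2(\Z)$ \cite{MNU15}, and hence for its subgroups. Over $\GL_1(\Q)$, prime factorization turns a knapsack equation into a system of linear equations over $\N$, together with one congruence for the sign.
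\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z}}

The expression in the proof of Theorem~\ref{thm:triangular} has integer variables only, so Lemma~\ref{lem:fixed} settles the case of $\GL_2(\Q)$. For $\SL_4(\Z)$ we add a third coordinate on which the unipotent factors act quadratically. Sums of four squares then replace the sign conditions.

Let $S\subseteq\N$ be r.e.\ and not recursive. Apply Proposition~\ref{prop:param} to $\{k^2\mid k\in S\}$. Define a list $c_1,\ldots,c_m$ of polynomials as follows. It begins with $c_1=4(f_1+\cdots+f_r)$ and $c_2=f_1$. For each $i$ with $2\le i<r$, it continues with four copies of the pair $0,f_i$. Multiply the equation in Proposition~\ref{prop:param}(i) by four, and write $4(x_i-1)$ as a sum of four even squares for $2\le i<r$. For every rich set $R$, this shows that $k\in\N$ belongs to $S$ if and only if there are $y\in R^s$ and $h_1,\ldots,h_m\in\Z$ with
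\begin{equation}\label{eq:quadratic}
h_1=1,\qquad h_2=2k,\qquad h_j\equiv j\!\!\pmod 2,\qquad\sum_{j=1}^mc_j(y)\,h_j^2=0 .
\end{equation}
Put $h_0=0$ and $x_j=h_j-h_{j-1}$. The first three conditions say that $x_1=1$, $x_2=2k-1$ and all $x_j$ are odd.

By Proposition~\ref{prop:param}(ii), the polynomials $\hat f_j=c_j+\cdots+c_m$ are injective. Apply Proposition~\ref{prop:affine} to $\hat f_1,\ldots,\hat f_m$ with $N=1$. Let $G$ be the group of all maps
\[
(z,t)\mapsto(g(z),\ t+\varphi(z)+c)
\]
on $\Z^2\oplus\Z$, where $g\in\SA$, $\varphi\in\mathrm{Hom}(\Z^2,\Z)$ and $c\in\Z$. It embeds into $\Z^3\rtimes\SL_3(\Z)\le\SL_4(\Z)$. It projects onto $\SA$, and it contains $\SA$ as the subgroup given by $\varphi=0$ and $c=0$.

Since $b_j$ and $w$ are independent, there are a positive integer $\Delta$ and maps $\varphi_j\in\mathrm{Hom}(\Z^2,\Z)$ with $\varphi_j(b_j)=\Delta$ and $\varphi_j(w)=2\Delta$ for all $j$. Let $V_j(z,t)=(U^{\mu_j}z,\ t+\varphi_j(z))$. Induction on $|x|$ gives, for all $\alpha,\beta,x\in\Z$,
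\begin{equation}\label{eq:V}
V_j^x(\alpha b_j+\beta w,\ t)=\big(\alpha b_j+(\beta+x\alpha)w,\ \ t+\Delta(x^2\alpha+2x\beta)\big).
\end{equation}
Let $\Phi_1,\Phi_2$ be a basis of the free abelian group of maps $(z,t)\mapsto(z,t+\varphi(z))$. Consider
\[
E=\tl(w)^{z_0}\;\widehat\Pi\;U^{z_1}\Phi_1^{z_2}\Phi_2^{z_3},\qquad\text{where }\ \widehat\Pi=Z_0V_1^{x_1}Z_1\cdots V_m^{x_m}Z_m .
\]
Here $x_1=1$, and for $j\ge2$ the power $V_j^{x_j}$ stands for $(V_j^2)^{k_j}V_j^{-1}$ with an integer variable $k_j$. We distinguish $k=k_2$ and show that $E$ defines $S$.

The projection of $\widehat\Pi$ to $\SA$ is $\Pi$. Under a valuation that is standard for $y$, \eqref{eq:suffix} and \eqref{eq:V} show that the last coordinate of $\widehat\Pi(0,0)$ is
\begin{align*}
\Delta\sum_j\Big(x_j^2\hat f_j(y)+2x_j\sum_{i>j}x_i\hat f_i(y)\Big)
&=\Delta\sum_j\hat f_j(y)\,(h_j^2-h_{j-1}^2)\\
&=\Delta\sum_jc_j(y)\,h_j^2 .
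\end{align*}

Suppose that $E=1$. Projecting to $\SA$ gives $\sigma(\Pi)\in\langle U\rangle$ and $\tau(\Pi)\in\Z w$. All $x_j$ are odd, so the valuation is standard by Proposition~\ref{prop:affine}(c). The factors to the right of $\widehat\Pi$ fix the origin, and $\tl(w)$ preserves the last coordinate. Hence \eqref{eq:quadratic} holds.

Conversely, suppose that \eqref{eq:quadratic} holds, and take a valuation that is standard for $y$. Then $\widehat\Pi(0,0)\in\Z w\times\{0\}$, so $\tl(w)^{z_0}\widehat\Pi$ fixes the origin for a suitable $z_0$. This map therefore has the form $(z,t)\mapsto(U^hz,\ t+\varphi(z))$, and suitable $z_1,z_2,z_3$ give $E=1$.

Thus $E$ defines $S$, and Lemma~\ref{lem:fixed} completes the proof. \qed

\end{document}
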